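\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Ha}{\mathcal H}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\apLip}{apLip}
\DeclareMathOperator{\aplip}{aplip}
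\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Approximate Lipschitz numbers]{Approximate Lipschitz numbers and functions of bounded variation on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize BV and Newtonian functions on a complete doubling space with a $1$-Poincar\'e inequality by pointwise Lipschitz numbers that ignore a fraction $\delta$ of the measure of each ball. This answers a question of Lahti and Li, who ignore sets of small capacity, and it removes their restriction on the controlling measure. In Carnot groups, including $\R^n$, the characterization holds exactly for $0<\delta<1/2$. We also prove a version with lower limits, which answers a question of Z\"urcher on quasicontinuous functions. Finally, we show that BV functions are $1$-finely differentiable almost everywhere without assuming Ahlfors regularity.
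\end{abstract}

\maketitle

\section{Introduction}

The behavior of a function $u$ near a point is classically measured by
\[
\Lip_u(x)\coloneqq\limsup_{r\to0}\sup_{y\in B(x,r)}\frac{|u(y)-u(x)|}{r}
\]
and by the corresponding lower limit $\lip_u(x)$. Balogh and Cs\"ornyei \cite{BC} proved that a continuous function on $\R^n$ belongs to $W^{1,p}_{\loc}$ as soon as $\lip_u$ is in $L^p_{\loc}$ and is finite off a set of $\sigma$-finite $(n-1)$-dimensional measure. For metric versions, see \cite{Zu,WZ}. Such conditions are far from necessary, since a Sobolev function can be unbounded in every ball.

Conditions that are both necessary and sufficient were found by Lahti \cite{L-GL} in $\R^n$, and by Lahti and Li \cite{LL} in the setting that we also adopt: $(X,d,\mu)$ is complete, $\mu$ is doubling, and a $1$-Poincar\'e inequality holds. They take the oscillation of the precise representative $u^*$ over $B(x,r)$ after deleting a set of small relative $1$-capacity, and compare it with $r\nu(B(x,Mr))/\mu(B(x,Mr))$. The measure $\nu$ has to lie in a class defined by a uniform absolute continuity condition with respect to capacity. In \cite[Remark 3.17]{LL} they ask whether capacity can be replaced by measure. We show that it can, and that $\nu$ can then be arbitrary.

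Let $\Om\subset X$ be open, and let $u$ be measurable and a.e.\ finite in $\Om$. For a ball $B\subset\Om$ and $0<\delta<1$, consider the local oscillation of John and Str\"omberg \cite{Str},
\[
\omega_\delta(u,B)\coloneqq\inf\{\osc_Uu\colon U\subset B,\ \mu(B\setminus U)\le\delta\mu(B)\}.
\]
Given a positive Radon measure $\nu$ on $\Om$ and $M>0$, we define the \emph{upper approximate Lipschitz number}
\begin{equation}\label{eq:def}
\apLip^{\delta,M}_{u,\nu}(x)\coloneqq\limsup_{r\to0}
\frac{\omega_\delta(u,B(x,r))}{2r}\,\frac{\mu(B(x,Mr))}{\nu(B(x,Mr))},
\end{equation}
with $0/0=0$ and $t/0=\infty$ for $t>0$. The \emph{lower} number $\aplip^{\delta,M}_{u,\nu}(x)$ is the lower limit of the same quotient. When $\nu=a\mu$, we write $a$ in place of $\nu$. Neither number depends on the representative of $u$.

Our results involve two positive thresholds: $\delta_X$, given in Definition \ref{def:adm}, and $\delta_*(M)$ for $0<M<1$, given in \eqref{eq:deltastar}. We write $\Ha$ for the codimension one Hausdorff measure.

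\begin{theorem}\label{thm:BV}
Let $0<\delta<\delta_X$, $0<M'<1$ and $0<\delta'<\delta_*(M')$. For $u\in L^1(\Om)$, the following are equivalent:
\begin{enumerate}
\item $u\in\BV(\Om)$;
\item $\apLip^{\delta,M}_{u,\nu}\le1$ everywhere in $\Om$, for some finite Radon measure $\nu$ and some $M\ge1$;
\item $\aplip^{\delta',M'}_{u,\nu}\le1$ everywhere in $\Om$, for some finite Radon measure $\nu$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:Sob}
Let $\delta,M',\delta'$ be as above and let $1\le p\le\infty$. For $u\in L^p(\Om)$, the following are equivalent:
\begin{enumerate}
\item $u$ has a representative in $N^{1,p}(\Om)$;
\item $\apLip^{\delta,M}_{u,a}\le1$ everywhere in $\Om$, for some $0\le a\in L^p(\Om)$ and some $M\ge1$;
\item $\aplip^{\delta',M'}_{u,a}\le1$ everywhere in $\Om$, for some $0\le a\in L^p(\Om)$.
\end{enumerate}
\end{theorem}

In both theorems, ``everywhere'' can be weakened to ``$\Ha$-almost everywhere''. The implications (2)$\Rightarrow$(1) contain the corresponding implications of \cite[Theorems 1.1 and 1.2]{LL}; see Remark \ref{rem:compare}. The next result describes the ranges of the parameters. Here $C_d$ is the doubling constant and $\lambda$ is the dilation in the Poincar\'e inequality.

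\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(a)] We always have $\delta_X\ge C_d^{-5-\log_2\lambda}$.
\item[(b)] If $X$ is a Carnot group with a homogeneous distance and Haar measure, for example $\R^n$ with any norm, then $\delta_X=1/2$. For $\delta\ge1/2$, the implication {\rm(2)$\Rightarrow$(1)} of Theorem \ref{thm:BV} fails in $X$.
\item[(c)] For every $\delta\in(0,1)$, that implication fails in some weighted real line satisfying the standing assumptions.
\item[(d)] In $\R$, the implication {\rm(3)$\Rightarrow$(1)} of Theorem \ref{thm:BV} fails for all $M'\ge1$ and $\delta'\in(0,1)$.
\end{enumerate}
\end{theorem}

For upper limits we use a Baire category argument, of the kind familiar from the Denjoy theory of derivatives \cite{Saks}. It needs no potential theory. It also gives a short proof of the ``if'' part of Federer's characterization of sets of finite perimeter, proved in metric spaces by Lahti \cite{L-Fedchar} and again by Eriksson-Bique \cite{EB}; see Corollary \ref{cor:Fed}. For lower limits we combine the coarea formula with Lahti's theorem on the strong boundary \cite{L-new}.

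We next turn to fine differentiability. Lahti and Li proved the following theorem for Ahlfors regular spaces \cite[Theorem 1.3]{LL}, and more generally under a pointwise geometric condition \cite[Section 4]{LL}. We prove it with no additional hypothesis.

\begin{theorem}\label{thm:fine}
Let $u\in\BV_{\loc}(\Om)$ and let $(X_\alpha,\xi^\alpha)$ be a Cheeger chart. At a.e.\ $x\in\Om\cap X_\alpha$, the function $u^*$ is $1$-finely differentiable, and its fine differential equals its approximate differential.
\end{theorem}

Lastly, Z\"urcher \cite[Remark 3.15]{Zu} asked whether quasicontinuity can replace continuity in the Balogh--Cs\"ornyei criterion. A variant with a capacitary \emph{upper} Lipschitz number was obtained for Ahlfors regular spaces in \cite[Proposition 5.1]{LL}. Proposition \ref{prop:Zu} gives a positive answer for $\lip_u$ itself.

Section \ref{sec:prel} collects background material. Theorems \ref{thm:BV}--\ref{thm:sharp} are proved in Section \ref{sec:main}, and Theorem \ref{thm:fine} in Section \ref{sec:fine}. Quasicontinuous functions are treated in Section \ref{sec:quasi}.

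\section{Preliminaries}\label{sec:prel}

\subsection{Metric measure space, doubling measure, and Poincar\'e inequality}

The space $X$ is complete and has at least two points. Balls are open, and $\tau B(x,r)\coloneqq B(x,\tau r)$. The measure $\mu$ is Borel regular, and there are $C_d\ge2$ and $C_P,\lambda\ge1$ such that
\[
0<\mu(2B)\le C_d\mu(B)<\infty
\qquad\text{and}\qquad
\fint_B|u-u_B|\,d\mu\le C_Pr\fint_{\lambda B}g\,d\mu
\]
whenever $B=B(x,r)$ and $g$ is an upper gradient of $u\in L^1_{\loc}(X)$. For upper gradients, Newtonian spaces and quasicontinuity we refer to \cite{BB}. As in \cite{LL}, $N^{1,\infty}$ consists of the $L^\infty$ functions with an upper gradient in $L^\infty$. The space $X$ is proper and quasiconvex, hence locally connected. With $Q_d\coloneqq\log_2C_d$,
\begin{equation}\label{eq:dim}
\mu(B(y,r))\ge C_d^{-2}(r/R)^{Q_d}\mu(B(x,R))\quad\text{if }y\in B(x,R),\ 0<r\le R.
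\end{equation}
The content $\Ha_R(A)$ is the infimum of $\sum_i\mu(B(x_i,r_i))/r_i$ over countable covers of $A$ by balls with $r_i\le R$, and $\Ha\coloneqq\lim_{R\to0}\Ha_R$. This is a Borel regular outer measure, so it is continuous along increasing sequences of arbitrary sets.

\subsection{Functions of bounded variation}

For $u\in L^1_{\loc}(\Om)$ and open $W\subset\Om$, the total variation $\|Du\|(W)$ is the infimum of $\liminf_i\int_Wg_i\,d\mu$, where $g_i$ are upper gradients of locally Lipschitz functions $u_i\to u$ in $L^1_{\loc}(W)$. It is lower semicontinuous in $u$ and inner regular in $W$, and it extends to an outer regular Borel measure; see \cite{Mir,ADM}. We write $P(E,\cdot)\coloneqq\|D\chi_E\|$. We have the coarea formula $\|Du\|(W)=\int_\R P(\{u>t\},W)\,dt$, and
\begin{equation}\label{eq:PI}
\fint_B|u-u_B|\,d\mu\le C_Pr\frac{\|Du\|(\lambda B)}{\mu(\lambda B)}
\quad\text{if }B=B(x,r),\ \lambda B\Subset\Om.
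\end{equation}

The measure-theoretic boundary $\partial^*E$ is the set where $E$ and $X\setminus E$ both have positive upper density. The strong boundary $\Sigma_\beta E$ is the set where both have lower density at least $\beta$. Part (1) below is from \cite[Theorems 5.3 and 5.4]{A1} and \cite[Theorem 4.6]{AMP}, and part (2) is \cite[Theorem 1.1]{L-new}.

\begin{theorem}\label{thm:strong}
There are $\alpha>0$ and $0<\beta\le1/2$, depending only on $C_d,C_P,\lambda$, such that the following hold for measurable $E$ and open $W$.
\begin{enumerate}
\item If $P(E,W)<\infty$, then $\Ha(W\cap\partial^*E\setminus\Sigma_\beta E)=0$ and
\[
\alpha\Ha(W\cap\partial^*E)\le P(E,W)\le C_d\Ha(W\cap\partial^*E).
\]
\item If $\Ha(W\cap\Sigma_\beta E)<\infty$, then $P(E,W)<\infty$.
\end{enumerate}
In particular, $P(E,W)\le C_d\Ha(W\cap\Sigma_\beta E)$ in all cases.
\end{theorem}

We put $u^*(x)\coloneqq\limsup_{r\to0}\fint_{B(x,r)}u\,d\mu$. The upper approximate limit $u^\vee(x)$ is the infimum of those $t$ for which $\{u>t\}$ has density zero at $x$, and $u^\wedge\coloneqq-(-u)^\vee$. These are Borel functions. If $u\in\BV_{\loc}(X)$, then by \cite[Theorem 1.1]{KKST14},
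\begin{equation}\label{eq:starvee}
u^*\le u^\vee\quad\Ha\text{-a.e.}
\end{equation}

\begin{lemma}[{\cite[Lemma 2.10]{LL}}]\label{lem:Newt}
Let $u\in\BV_{\loc}(\Om)$ and $\|Du\|\le a\mu$, where $0\le a\in L^p(\Om)$ and $1\le p\le\infty$. Then $u$ has a representative in $N^{1,p}_{\loc}(\Om)$ with a $p$-weak upper gradient (an upper gradient, if $p=\infty$) that is at most $Ca$ a.e.
\end{lemma}

\subsection{Capacities and fine topology}

We use the Sobolev capacity $\capa_1$ and the relative capacity $\rcapa_1$. The following facts are collected in \cite[Subsection 2.3]{LL}. Both capacities are countably subadditive and vanish on $\Ha$-null sets, and $\capa_1(A)=0$ implies $\Ha(A)=0$. For small $r$, the quantity $\rcapa_1(B(x,r),B(x,2r))$ is comparable to $\mu(B(x,r))/r$. A set $A$ is \emph{$1$-thin} at $x$ if
\[
\lim_{r\to0}\frac{r\,\rcapa_1(A\cap B(x,r),B(x,2r))}{\mu(B(x,r))}=0.
\]
It suffices to check this along $r=2^{-j}$, and it implies that $A$ has density zero at $x$. A set is \emph{$1$-finely open} if its complement is $1$-thin at each point of the set. The fine closure satisfies
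\begin{equation}\label{eq:closure}
\overline A^1=A\cup\{x\colon A\text{ is not $1$-thin at }x\},
\qquad \capa_1(\overline A^1)=\capa_1(A).
\end{equation}

\subsection{Oscillations and medians}

From now on $u$ is measurable and a.e.\ finite in $\Om$. We denote by $m_B$ a median of $u$ in $B$, so that $\{u\ge m_B\}$ and $\{u\le m_B\}$ each fill at least half of $B$. For all $a\in\R$,
\begin{equation}\label{eq:median}
|m_B-a|\le2\fint_B|u-a|\,d\mu,\qquad \fint_B|u-m_B|\,d\mu\le\fint_B|u-a|\,d\mu.
\end{equation}
If $u\in L^1(B)$, Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\omega_\delta(u,B)\le\frac2\delta\fint_B|u-u_B|\,d\mu.
\end{equation}

\begin{lemma}\label{lem:osc}
Let $0<\delta<1/2$ and let $B,B'\subset\Om$ be balls.
\begin{enumerate}
\item There is a compact interval $I_B\ni m_B$ of length $\omega_\delta(u,B)$ with $\mu(B\cap\{u\notin I_B\})\le\delta\mu(B)$.
\item If $B_n\subset B$ are balls with $\mu(B\setminus B_n)\to0$, then $\omega_\delta(u,B)\le\liminf_n\omega_\delta(u,B_n)$.
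\item If $\mu(B\cap\{|u-a|\le t\})>\delta\mu(B)$, then $|m_B-a|\le t+\omega_\delta(u,B)$.
\item If $\mu(B\cap B')>\delta(\mu(B)+\mu(B'))$, then $|m_B-m_{B'}|\le\omega_\delta(u,B)+\omega_\delta(u,B')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2), we may assume that $\omega_\delta(u,B_n)\to L<\infty$. Choose compact intervals $I_n$ whose lengths tend to $L$, with $\mu(B_n\cap\{u\notin I_n\})\le\delta\mu(B_n)$. They stay in a bounded set because $u$ is a.e.\ finite, so a subsequence converges to a compact interval $I$ of length $L$. By Fatou's lemma, $\mu(B\cap\{u\notin I\})\le\delta\mu(B)$. This proves (2). Taking $B_n=B$ gives (1), where $m_B\in I_B$ since $\delta<1/2$. In (3), the interval $I_B$ must meet $[a-t,a+t]$. In (4), it must meet $I_{B'}$.
\end{proof}

We will work with the inequality
\begin{equation}\label{eq:basic}
\omega_\delta(u,B(x,r))\le r\,\frac{\nu(B(x,Mr))}{\mu(B(x,Mr))}.
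\end{equation}

\begin{lemma}\label{lem:VC}
Let $0\le h\in L^1(\Om,\nu)$ and $\eps>0$. There is a Radon measure $\widetilde\nu$ with $\widetilde\nu(\Om)\le2\int_\Om h\,d\nu+\eps$ and the following property. If $\apLip^{\delta,M}_{u,\nu}(x)\le h(x)<\infty$, then \eqref{eq:basic} holds with $\widetilde\nu$ for all small $r$. If $\aplip^{\delta,M}_{u,\nu}(x)\le h(x)<\infty$, then it holds with $\widetilde\nu$ for a sequence of radii tending to zero.
\end{lemma}

\begin{proof}
By the Vitali--Carath\'eodory theorem, there is a lower semicontinuous $\widetilde h\ge h$ with $\int\widetilde h\,d\nu<\int h\,d\nu+\eps/2$. Adding a small positive continuous function, we arrange that $\widetilde h>h$ wherever $h<\infty$. If $h(x)<t<\widetilde h(x)$, then $\widetilde h>t$ near $x$, while the quotient in \eqref{eq:def} is less than $t$ for the relevant radii. So we can take $\widetilde\nu=2\widetilde h\nu$.
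\end{proof}

\begin{lemma}\label{lem:trunc}
Let $u_k\coloneqq\max\{-k,\min\{k,u\}\}$, and let $\sigma$ be a Radon measure on $\Om$. If $\|Du_k\|(W)\le\sigma(W)$ for all $k$ and all open $W\Subset\Om$, then $u\in\BV_{\loc}(\Om)$ and $\|Du\|\le\sigma$.
\end{lemma}

\begin{proof}
Let $\lambda B\Subset\Om$. For $k>|m_B|$, the number $m_B$ is also a median of $u_k$. By \eqref{eq:median} and \eqref{eq:PI}, the integrals $\int_B|u_k-m_B|\,d\mu$ are bounded. Thus $u\in L^1_{\loc}(\Om)$ and $u_k\to u$ in $L^1_{\loc}(\Om)$. Now use lower semicontinuity and the regularity of the measures.
\end{proof}

\section{Proof of Theorems \ref{thm:BV}, \ref{thm:Sob} and \ref{thm:sharp}}\label{sec:main}

\subsection{``Only if'' direction}

\begin{proposition}\label{prop:nec}
Let $u\in\BV_{\loc}(\Om)$ and $0<\delta<1$, and let $\nu\ge\|Du\|$ be a Radon measure. Then $\apLip^{\delta,\lambda}_{u,\nu}\le C_P/\delta$ everywhere in $\Om$. If also $\nu\ge\varphi\mu$ for a positive continuous function $\varphi$, and $0<M<1$, then $\aplip^{\delta,M}_{u,\nu}\le(C_P/\delta)(\lambda/M)^{Q_d}$ everywhere in $\Om$.
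\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:cheb} and \eqref{eq:PI}. For $M<1$, the same inequalities bound the quotient in \eqref{eq:def} by
\[
\frac{C_P}{\delta}\,\frac{\nu(B(x,\lambda r))}{\nu(B(x,Mr))}.
\]
If the lower limit of the last fraction exceeded $(\lambda/M)^{Q_d}$, iteration would give $\liminf_{r\to0}r^{-Q_d}\nu(B(x,r))=0$. This contradicts $\nu\ge\varphi\mu$ and \eqref{eq:dim}.
\end{proof}

\subsection{``If'' direction for upper limits}

We need to compare medians of nearby balls centered on a closed set $K$, and to pass from such balls to balls that avoid $K$. The following two conditions serve these purposes.

\begin{definition}\label{def:adm}
A number $0<\delta<1/2$ is \emph{admissible} if there are $0<c<1$ and $r_0>0$ with the following properties.
\begin{enumerate}
\item[(A1)] If $0<r<r_0$, $r\le r'\le(1+c)r$ and $d(x,x')\le cr$, then $B=B(x,r)$ and $B'=B(x',r')$ satisfy $\mu(B\cap B')>\delta(\mu(B)+\mu(B'))$.
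\item[(A2)] If $K\subset X$ is closed and $0<\rho\coloneqq\dist(y,K)<r_0$, then there are a point $x\in K\cap B(y,\rho/c)$, a radius $t\in[c\rho,\rho/c]$, and a connected Borel set $D$ with $y\in D\subset B(y,\rho/c)$, such that
\[
\dist(D,K)\ge c\rho\quad\text{and}\quad\mu(D\cap B(x,t))\ge(\delta+c)\mu(B(x,t)).
\]
\end{enumerate}
We denote by $\delta_X$ the supremum of the admissible numbers.
\end{definition}

Both properties persist when $c$ or $\delta$ is decreased. They are verified in Subsection \ref{sec:range}. In the present subsection, constants depend only on $X$, $\delta$ and $M$.

\begin{lemma}\label{lem:glue}
Let $0<\delta<\delta_X$ and $M\ge1$. There is a constant $C_0$ with the following property. Let $U$ be bounded and open, let $K\subset X$ be closed, and let $\nu$ be a finite Radon measure on $U$. Let $u$ be bounded and measurable in $U$, with $\|Du\|(U\setminus K)<\infty$. Suppose that for some $r_1>0$, inequality \eqref{eq:basic} holds whenever $x\in K$, $r<r_1$ and $B(x,Mr)\subset U$. Then $u\in\BV(U)$ and
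\[
\|Du\|(A)\le C_0\nu(A)\quad\text{for all Borel sets }A\subset K\cap U.
\]
\end{lemma}

\begin{proof}
Put $\sigma\coloneqq\nu+\|Du\||_{U\setminus K}$. By regularity, it suffices to prove that $\|Du\|(W')\le C_0\sigma(W)$ for all open sets $W'\Subset W\subset U$. Let $\Lambda=\Lambda(c,\lambda,M)$ be large, and let $s>0$ satisfy $\Lambda s<\min\{r_0,r_1,\dist(W',X\setminus W)\}$.

Call $B(z,r)$ an \emph{inner ball} if $\dist(z,K)\ge2\lambda r$, and a \emph{$K$-ball} if $z\in K$. For $y\in W'$, let $B_y\coloneqq B(y,s)$ if this is an inner ball. Otherwise choose $x\in K$ with $d(x,y)<2\lambda s$, and let $B_y\coloneqq B(x,s)$.

\medskip\noindent\textbf{Step 1. Comparison of medians.}
We claim that if $y,y'\in W'$ and $d(y,y')<3s$, then
\begin{equation}\label{eq:claim}
|m_{B_y}-m_{B_{y'}}|\le Ce(y),\qquad\text{where}\quad e(y)\coloneqq s\,\frac{\sigma(B(y,\Lambda s))}{\mu(B(y,s))}.
\end{equation}
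Write $B\sim B'$ if $|m_B-m_{B'}|\le Ce(y)$. Every ball in this step has radius comparable to $s$ and center within a bounded multiple of $s$ from $y$, with bounds depending only on $c$ and $\lambda$. Thus all of them have measure comparable to $\mu(B(y,s))$, and we can fix $\Lambda$ so that their $2\lambda M$-dilates lie in $B(y,\Lambda s)$. We make three observations.

(i) \emph{Any two such $K$-balls $B(x,t)$ and $B(x',t')$ are related by $\sim$.} Let $R\coloneqq\max\{t,t',d(x,x')/c\}$. Increase each of the two radii to $R$ in boundedly many steps of ratio at most $1+c$, and then pass from $B(x,R)$ to $B(x',R)$. Every ball $B$ in this chain has $\omega_\delta(u,B)\le Ce(y)$ by \eqref{eq:basic}. By (A1), Lemma \ref{lem:osc}(4) applies to consecutive balls.

(ii) \emph{If $B'$ is an inner ball, then $\fint_{B'}|u-m_{B'}|\,d\mu\le Ce(y)$, and $B\sim B'$ for $B\subset B'$.} This follows from \eqref{eq:median} and from \eqref{eq:PI} in $U\setminus K$.

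(iii) \emph{If $z\in\{y,y'\}$ and $2\lambda s\le\rho\coloneqq\dist(z,K)<11\lambda s$, then $B_z\sim B$ for some $K$-ball $B$.} Take $x,t,D$ from (A2), applied at $z$, and put $\tau\coloneqq c\rho/(6\lambda)$. Let $\{z_k\}$ be a maximal $\tau$-separated subset of $D$ containing $z$. The balls $B^k\coloneqq B(z_k,\tau)$ cover $D$, their number is bounded, and each $3B^k$ is an inner ball. If $B^k$ meets $B^l$, then both lie in $3B^k$, so $B^k\sim B^l$ by (ii). Also $B(z,\tau)\sim B_z$, as these are concentric inner balls. Since $D$ is connected, it follows that $B^k\sim B_z$ for all $k$. Using (ii) again,
\[
\int_D|u-m_{B_z}|\,d\mu\le\sum_k\int_{B^k}|u-m_{B_z}|\,d\mu\le Ce(y)\mu(B(x,t)).
\]
By Chebyshev's inequality and (A2), we have $|u-m_{B_z}|\le2Ce(y)/c$ on a subset of $B(x,t)$ of measure at least $(\delta+c/2)\mu(B(x,t))$. Lemma \ref{lem:osc}(3) gives $B_z\sim B(x,t)$.

If $\dist(y,K)\ge8\lambda s$, then $B_y$ and $B_{y'}$ lie in the inner ball $B(y,4s)$, and \eqref{eq:claim} follows from (ii). Otherwise $y$ and $y'$ are both at distance less than $11\lambda s$ from $K$. By (iii), each of $B_y$ and $B_{y'}$ then either is a $K$-ball or is related to one, and \eqref{eq:claim} follows from (i).

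\medskip\noindent\textbf{Step 2. Discrete convolution.}
This step is standard; compare \cite{Mir}. Let $\{y_i\}$ be a maximal $s$-separated subset of $W'$. Let $\{\phi_i\}$ be a partition of unity on $W'$ by nonnegative $C/s$-Lipschitz functions, with $\phi_i=0$ outside $B(y_i,2s)$. Define $v_s\coloneqq\sum_im_{B_{y_i}}\phi_i$. In $W'\cap B(y_i,s)$ we have
\[
v_s-m_{B_{y_i}}=\sum_{j\colon d(y_i,y_j)<3s}(m_{B_{y_j}}-m_{B_{y_i}})\phi_j,
\]
so $\Lip_{v_s}\le Ce(y_i)/s$ there by \eqref{eq:claim}. By bounded overlap,
\[
\int_{W'}\Lip_{v_s}\,d\mu\le C\sum_i\sigma(B(y_i,\Lambda s))\le C_0\sigma(W).
\]
By \eqref{eq:median} and doubling, $v_s\to u$ at the Lebesgue points of $u$ as $s\to0$. Since $u$ is bounded, $v_s\to u$ in $L^1(W')$. Hence $\|Du\|(W')\le C_0\sigma(W)$.
\end{proof}

The bound on $K$ in Lemma \ref{lem:glue} involves neither $r_1$ nor the variation outside $K$. This is what allows us to drop the uniformity of the radii.

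\begin{proposition}\label{prop:Baire}
Let $0<\delta<\delta_X$ and $M\ge1$. Let $u$ be bounded and measurable in $\Om$, and let $\nu$ be a Radon measure on $\Om$. Suppose that for every $x\in\Om$ there is $r_x>0$ such that \eqref{eq:basic} holds for $0<r<r_x$. Then $\|Du\|\le C_0\nu$ in $\Om$.
\end{proposition}

\begin{proof}
Let $A_j$ be the set of points $x$ such that $B(x,M/j)\subset\Om$ and \eqref{eq:basic} holds for all $r<1/j$. Then $\Om=\bigcup_jA_j$. To see that $A_j$ is closed, let $A_j\ni x_n\to x$ and $r<1/j$, and put $r_n\coloneqq r-d(x,x_n)$. Clearly $B(x,M/j)\subset\Om$. We have $B(x_n,r_n)\subset B(x,r)$ and $B(x_n,Mr_n)\subset B(x,Mr)$, and in both inclusions the measure of the difference tends to zero. So Lemma \ref{lem:osc}(2) gives \eqref{eq:basic} at $x$.

Let $V$ be the union of all open subsets of $\Om$ in which $\|Du\|\le C_0\nu$ as measures. By the Lindel\"of property, the same inequality holds in $V$. Put $K\coloneqq X\setminus V$, and suppose that $K\cap\Om\ne\emptyset$. This set is locally compact, so Baire's theorem gives an index $j$ and a ball $U\Subset\Om$ with $\emptyset\ne K\cap U\subset A_j$. Since $\|Du\|(U\setminus K)\le C_0\nu(U)<\infty$, Lemma \ref{lem:glue} shows that $\|Du\|\le C_0\nu$ on $K\cap U$. This inequality also holds on $U\setminus K\subset V$, and hence in all of $U$. Thus $U\subset V$, a contradiction.
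\end{proof}

\begin{theorem}\label{thm:upper}
Let $0<\delta<\delta_X$ and $M\ge1$. Let $\nu$ be a Radon measure on $\Om$, let $0\le h\in L^1_{\loc}(\Om,\nu)$, and let $S\subset\Om$. Suppose that $\apLip^{\delta,M}_{u,\nu}\le h<\infty$ everywhere in $\Om\setminus S$.
\begin{enumerate}
\item If $|u|\le L$ with $0<L<\infty$, then $\|Du\|(\Om)\le C\int_\Om h\,d\nu+CL\Ha(S)$.
\item If $\Ha(S)=0$, then $u\in\BV_{\loc}(\Om)$ and $\|Du\|\le Ch\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Assume that the right-hand side is finite. Given $\eps>0$, take $\widetilde\nu$ from Lemma \ref{lem:VC}. Cover $S$ by balls $B_i$ of radii $r_i<\eps$ with $\sum_i\mu(B_i)/r_i\le\Ha(S)+\eps$, and set
\[
\eta\coloneqq\sup_i\bigl(1-\dist(\cdot,B_i)/r_i\bigr)_+,\qquad
g\coloneqq\sum_i\frac{\chi_{3B_i}}{r_i},\qquad v\coloneqq(1-\eta)u.
\]
Then $g$ is an upper gradient of $\eta$, and
\[
\int_Xg\,d\mu\le C(\Ha(S)+\eps),\qquad\int_X\eta\,d\mu\le C\eps(\Ha(S)+\eps).
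\]
Let $\delta_1\coloneqq(\delta+\delta_X)/2$. If $x\in\Om\setminus S$ and $B=B(x,r)$ is small, then by \eqref{eq:cheb} and the Poincar\'e inequality,
\[
\omega_{\delta_1}(v,B)\le\omega_\delta(u,B)+L\,\omega_{\delta_1-\delta}(\eta,B)
\le r\frac{\widetilde\nu(MB)}{\mu(MB)}+CLr\fint_{\lambda B}g\,d\mu.
\]
If $x\in S$, then $v$ vanishes near $x$. So Proposition \ref{prop:Baire} applies to $v$, with the parameters $\delta_1$ and $\max\{M,\lambda\}$ and the measure $C(\widetilde\nu+Lg\mu)$. It gives
\[
\|Dv\|(\Om)\le C\widetilde\nu(\Om)+CL(\Ha(S)+\eps).
\]
As $\eps\to0$ we have $\|v-u\|_{L^1(\Om)}\to0$, and (1) follows by lower semicontinuity.

(2) Truncation does not increase $\omega_\delta$. Apply (1) to the truncations of $u$ in open sets $W\Subset\Om$, and use Lemma \ref{lem:trunc}.
\end{proof}

\subsection{``If'' direction for lower limits}

With $\beta$ from Theorem \ref{thm:strong} and $0<M<1$, define
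\begin{equation}\label{eq:deltastar}
\delta_*(M)\coloneqq\frac{\beta}{2C_d^2}\Bigl(\frac{1-M}{2}\Bigr)^{Q_d}.
\end{equation}
Let $J_u(x)$ be the length of $\{t\in\R\colon u^\wedge(x)\le t\le u^\vee(x)\}$. The next proof is modeled on that of Eilenberg's coarea inequality \cite[2.10.25]{Fed}. A strong boundary point is visible at all small scales, and for this reason a sequence of good radii is enough.

\begin{theorem}\label{thm:lower}
Let $0<M<1$ and $0<\delta<\delta_*(M)$. Let $\nu$ be a Radon measure on $\Om$ and let $0\le h\in L^1_{\loc}(\Om,\nu)$. Let $S\subset\Om$ be a Borel set of $\sigma$-finite $\Ha$-measure with $\int_SJ_u\,d\Ha<\infty$. If $\aplip^{\delta,M}_{u,\nu}\le h<\infty$ everywhere in $\Om\setminus S$, then $u\in\BV_{\loc}(\Om)$ and
\[
\|Du\|\le Ch\nu+C_dJ_u\Ha|_S,\qquad C=C(C_d,M).
\]
\end{theorem}

\begin{proof}
Truncation increases neither $\omega_\delta$ nor $J_u$. By Lemma \ref{lem:trunc}, we may therefore assume that $u$ is bounded and $h\in L^1(\Om,\nu)$, and we need only estimate $\|Du\|(\Om)$. Fix $\eps>0$, take $\widetilde\nu$ from Lemma \ref{lem:VC}, and put $M_1\coloneqq(1+M)/2$.

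\medskip\noindent\textbf{Step 1. A covering.}
Fix $k\in\N$. For every $x\in\Om\setminus S$, choose $r_x<1/k$ such that $B(x,r_x)\subset\Om$ and \eqref{eq:basic} holds with $r=r_x$ and the measure $\widetilde\nu$. We select balls $B_i=B(x_i,r_i)$, with $r_i=r_{x_i}$, in generations $n=0,1,\dots$ as follows. Consider the points $x$ with $2^{-n-1}\le r_x<2^{-n}$ that lie in no ball $M_1B_i$ of an earlier generation. The centers of generation $n$ form a maximal $M_12^{-n-1}$-separated set of such points. Then the balls $M_1B_i$ cover $\Om\setminus S$.

Suppose that $MB_i$ meets $MB_l$, where $B_l$ is of a later generation. Then $M_1r_i\le d(x_i,x_l)<M(r_i+r_l)$, so $r_l>(M_1/M-1)r_i$. Thus the balls $MB_i$ containing a given point belong to boundedly many generations. By doubling, each generation contributes boundedly many of them. Hence $\sum_i\chi_{MB_i}\le C$.

With the intervals of Lemma \ref{lem:osc}(1), define
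\[
f_k(t)\coloneqq\sum_i\frac{\mu(B_i)}{r_i}\chi_{I_{B_i}}(t),\qquad t\in\R.
\]
By \eqref{eq:basic} and doubling,
\begin{equation}\label{eq:fk}
\int_\R f_k\,dt=\sum_i\frac{\mu(B_i)}{r_i}\omega_\delta(u,B_i)\le C\sum_i\widetilde\nu(MB_i)\le C\widetilde\nu(\Om).
\end{equation}

\medskip\noindent\textbf{Step 2. The level sets.}
Let $\Sigma^n_t$ be the set of $x\in\Om\setminus S$ such that $\{u>t\}$ and $\{u\le t\}$ each fill at least a fraction $\beta/2$ of $B(x,r)$, for all $r<1/n$. Let $x\in\Sigma^n_t$ and $k\ge n$, and choose $i$ with $x\in M_1B_i$. Then $B(x,(1-M_1)r_i)\subset B_i$. By \eqref{eq:dim} and \eqref{eq:deltastar}, the sets $\{u>t\}$ and $\{u\le t\}$ each fill more than a fraction $\delta$ of $B_i$. Hence both meet $\{u\in I_{B_i}\}$, and so $t\in I_{B_i}$. We have shown that $\Ha_{1/k}(\Sigma^n_t)\le f_k(t)$.

The sets $\Sigma^n_t$ increase with $n$ and cover $(\Om\setminus S)\cap\Sigma_\beta\{u>t\}$. Moreover, $u^\wedge\le t\le u^\vee$ on $\Om\cap\Sigma_\beta\{u>t\}$. Letting $k\to\infty$ and then $n\to\infty$, we get from Theorem \ref{thm:strong} that
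\[
C_d^{-1}P(\{u>t\},\Om)\le\liminf_{k\to\infty}f_k(t)+\Ha(S\cap\{u^\wedge\le t\le u^\vee\}).
\]
Integrate in $t$. For the first term on the right use Fatou's lemma and \eqref{eq:fk}. For the second use Tonelli's theorem, which applies because $\Ha|_S$ is $\sigma$-finite. The coarea formula now gives $\|Du\|(\Om)\le C\widetilde\nu(\Om)+C_d\int_SJ_u\,d\Ha$. Finally let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:BV} and \ref{thm:Sob}]
Fix a positive continuous $\varphi\in L^1(X)\cap L^\infty(X)$. If $u\in\BV(\Om)$, then by Proposition \ref{prop:nec}, conditions (2) and (3) hold with $M=\lambda$ and $\nu=C(\|Du\|+\varphi\mu)$ for a large $C$. If a representative of $u$ has an upper gradient $g\in L^p(\Om)$, then $\|Du\|\le g\mu$, and we can take $a=C(g+\varphi)$.

Conversely, suppose that (2) or (3) holds outside an $\Ha$-null set, which we may take to be Borel. Theorem \ref{thm:upper} or Theorem \ref{thm:lower}, with $h=1$, gives $\|Du\|\le C\nu$. This proves Theorem \ref{thm:BV}. When $\nu=a\mu$, Lemma \ref{lem:Newt} completes the proof of Theorem \ref{thm:Sob}.
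\end{proof}

\subsection{The range of the parameters}\label{sec:range}

We identify a Carnot group $\mathbb G$ with $\R^N$ by exponential coordinates. Then $\mu$ is Lebesgue measure and $z^{-1}=-z$. We denote the dilations by $\Delta_t$. A homogeneous distance is left-invariant and $1$-homogeneous under $\Delta_t$, so $\mu(B(x,r))=r^Q\mu(B(0,1))$ for some $Q$. The standing assumptions hold by \cite{Jer}. The first half of the next proof is the argument behind Bony's maximum principle \cite{Bony}.

\begin{lemma}\label{lem:Bony}
Let $V\subset\mathbb G$ be open, with $\emptyset\ne V\ne\mathbb G$. Then $V$ has lower density at least $1/2$ at some point of $\partial V$.
\end{lemma}

\begin{proof}
Put $F\coloneqq\mathbb G\setminus V$. Since the first layer generates $\mathbb G$, some horizontal left-invariant vector field $Z$ has an integral curve $\gamma$ with $\gamma(0)\in F$ and $\gamma(1)\in V$. Let $x_s\in F$ be a point nearest to $\gamma(s)$ in the Euclidean norm. The function $\psi(s)\coloneqq|\gamma(s)-x_s|^2$ is Lipschitz on $[0,1]$. Since $\psi(s')\le|\gamma(s')-x_s|^2$, with equality at $s'=s$, we have $\psi'(s)=2\langle Z(\gamma(s)),\gamma(s)-x_s\rangle$ for a.e.\ $s$. Suppose that $\langle Z(x_s),\gamma(s)-x_s\rangle=0$ for all $s$. Then $\psi'\le C\psi$ a.e., because $Z$ is locally Lipschitz. This is impossible, as $\psi(0)=0<\psi(1)$.

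Fix $s$ for which the last inner product is nonzero. Put $x\coloneqq x_s$ and $f(z)\coloneqq|z-\gamma(s)|^2-\psi(s)$. Then $\{f<0\}\subset V$, $x\in\partial V$, $f(x)=0$ and $Zf(x)\ne0$. As $t\to0$, the functions $z\mapsto f(x\cdot\Delta_tz)/t$ converge pointwise to a linear function $\ell$ of the first-layer coordinates, and $\ell\ne0$ since $Zf(x)\ne0$. By Fatou's lemma and the symmetry of $B(0,1)$ under $z\mapsto-z$,
\[
\liminf_{t\to0}\frac{\mu(V\cap B(x,t))}{\mu(B(x,t))}\ge\frac{\mu(B(0,1)\cap\{\ell<0\})}{\mu(B(0,1))}=\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The balls in (A1) always satisfy
\begin{equation}\label{eq:nest}
B(x,(1-c)r)\subset B\cap B',\qquad B\cup B'\subset B(x,(1+2c)r).
\end{equation}

(a) Let $\delta<C_d^{-5-\log_2\lambda}$. If $c\le1/4$, then \eqref{eq:nest} gives $\mu(B)+\mu(B')\le2C_d\mu(B\cap B')$, and (A1) follows. For (A2), let $x\in K$ be a point nearest to $y$, let $t\coloneqq2\rho$, and let $D$ be the component of $B(y,\rho/2)$ containing $y$. Then $D$ is open and $\dist(D,K)\ge\rho/2$. A curve from $D$ to $X\setminus D$ has to leave $B(y,\rho/2)$, so $\infty\cdot\chi_{X\setminus B(y,\rho/4)}$ is an upper gradient of $\chi_D$. By the Poincar\'e inequality, $D$ has full measure in $B(y,\rho/(4\lambda))$. Therefore
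\[
\mu(B(x,t))\le\mu(B(y,4\rho))\le C_d^{5+\log_2\lambda}\mu\bigl(B(y,\rho/(4\lambda))\bigr)\le C_d^{5+\log_2\lambda}\mu(D\cap B(x,t)),
\]
and (A2) holds for small $c$.

(b) Let $\delta<1/2$. By \eqref{eq:nest}, (A1) holds once $(1-c)^Q>2\delta(1+2c)^Q$. Suppose that (A2) fails with $c=1/n$ for a closed set $K_n$ and a point $y_n$, for every $n\ge2$. After translating and dilating, $y_n=0$ and $\dist(0,K_n)=1$. Along a subsequence, $\dist(\cdot,K_n)\to\dist(\cdot,K)$ locally uniformly, for a closed set $K$ with $\dist(0,K)=1$. Let $V$ be the component of $\mathbb G\setminus K$ containing $0$. By Lemma \ref{lem:Bony}, there are $x\in\partial V\subset K$ and $t>0$ with $\mu(V\cap B(x,t))>\delta\mu(B(x,t))$. Exhausting $V$, we find a compact connected set $D\subset V$ that contains $0$ and satisfies the same strict inequality. Choose $x_n\in K_n$ with $x_n\to x$. Then
\[
\dist(D,K_n)\to\dist(D,K)>0\quad\text{and}\quad\mu(D\cap B(x_n,t))\to\mu(D\cap B(x,t)).
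\]
So $x_n,t,D$ satisfy (A2) for $K_n$ with $c=1/n$ when $n$ is large, a contradiction. Thus $\delta_X=1/2$.

If $\delta\ge1/2$, then $\omega_\delta(\chi_E,B)=0$ for every measurable $E$ and every ball $B$. Hence the characteristic function of any bounded set of infinite perimeter satisfies (2) with $\nu=0$.

(c) Let $E\coloneqq\bigcup_{k\ge1}[k,k+2^{-k}]$ and $d\mu\coloneqq(\delta\chi_E+\chi_{\R\setminus E})\,dx$. Then $\chi_E$ is integrable and has infinite variation. At each boundary point, $E$ has density $\delta/(1+\delta)<\delta$. So $\apLip^{\delta,M}_{\chi_E,0}=0$ everywhere.

(d) We construct a Cantor set $F$, starting from $[0,1]$ in generation $0$. For $n\ge1$, put $q=q_n\coloneqq1/(n+9)$, and give each interval $I=[z,z+\ell]$ of generation $n-1$ the disjoint children
\[
I_i\coloneqq[z+\ell q^i,\,z+\ell q^i(1+q)],\qquad i=1,\dots,n^3.
\]
Let $u_0$ be the distribution function of the probability measure on $F$ that gives mass $p_n\coloneqq(n!)^{-3}$ to each interval of generation $n$. Let $\nu_0$ be the sum, over all $n$, of point masses $np_n$ at the left endpoints of the intervals of generation $n-1$. Its total mass is $\sum_nnp_n/p_{n-1}=\sum_nn^{-2}<\infty$.

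Let $x\in I_i$ and $r\coloneqq\ell q^i(1+2q)$. Then $z\in B(x,r)\subset(z-2\ell q^{i+1},z+3\ell q^i)$. Remove from $B(x,r)$ the points to the left of $z+2\ell q^{i+1}$, which form a fraction at most $2q$ of it. What remains lies in $I$ and meets no child other than $I_i$. Thus $\omega_{\delta'}(u_0,B(x,r))\le p_n$ once $2q_n\le\delta'$. Since $M'\ge1$, we also have $\nu_0(B(x,M'r))\ge np_n$, so the quotient in \eqref{eq:def} is at most $M'/n$. Hence $\aplip^{\delta',M'}_{u_0,\nu_0}=0$ on $F$. The same holds off $F$, where $u_0$ is locally constant.

Now let $f(x)\coloneqq u_0(x)-u_0(x-2)$ and $u(x)\coloneqq\sum_{k\ge2}f(2^k(x-k))$. The summands have disjoint supports, so $u\in L^1(\R)\setminus\BV(\R)$. For the $k$th summand, take the two corresponding affine images of $\nu_0$, multiplied by $2^{-k}$. The sum of all these is a finite measure $\nu$ with $\aplip^{\delta',M'}_{u,\nu}=0$ everywhere.
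\end{proof}

\begin{remark}\label{rem:compare}
We use here the constants of \cite{LL}. A set of relative capacity $\theta$ has relative measure at most $C_SC_d\theta$. So for $\delta>C_SC_d\widetilde c_*$, our number $\apLip^{\delta,M}_{u,\nu}$ is at most their number $\Lip^{\widetilde c_*,M}_{u^*,\nu}$. Their choice of $\widetilde c_*$ gives $C_SC_d\widetilde c_*\le(1600C_{\mathcal M}C_d^5)^{-1}$. Since $C_d\ge2$ and $C_P\ge1$, the formula in \cite[Lemma 3.3]{LL} gives $C_{\mathcal M}\ge C_d^{\log_2\lambda}$. Thus $C_SC_d\widetilde c_*<\delta_X$ by Theorem \ref{thm:sharp}(a), and their hypothesis implies ours for some $\delta<\delta_X$.
\end{remark}

\begin{remark}
We do not claim that $\delta_X$ is optimal in every space, and we have not determined the best threshold for lower limits. The latter is less than $1/2$ even in $\R$. Indeed, by \cite{Kur} there is a measurable set $E\subset\R$, neither null nor of full measure, with $\Sigma_{0.27}E=\emptyset$. Then $\aplip^{0.27,M}_{\chi_E,0}=0$ everywhere, but $\chi_E\notin\BV_{\loc}(\R)$ because $E$ has no point of density $1/2$.
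\end{remark}

\subsection{Federer's characterization of sets of finite perimeter}

For a measurable set $E\subset X$, let
\[
\partial_\delta E\coloneqq\left\{x\in X\colon\limsup_{r\to0}\frac{\min\{\mu(B(x,r)\cap E),\mu(B(x,r)\setminus E)\}}{\mu(B(x,r))}\ge\delta\right\}.
\]

\begin{corollary}\label{cor:Fed}
If $0<\delta<\delta_X$, then $P(E,\Om)$ is comparable to $\Ha(\Om\cap\partial_\delta E)$, whether finite or not. In Carnot groups this holds for every $0<\delta<1/2$.
\end{corollary}

\begin{proof}
Outside $\partial_\delta E$ we have $\omega_\delta(\chi_E,B(x,r))=0$ for small $r$. Theorem \ref{thm:upper}(1) with $\nu=0$ gives $P(E,\Om)\le C\Ha(\Om\cap\partial_\delta E)$. The converse follows from Theorem \ref{thm:strong}(1), since $\partial_\delta E\subset\partial^*E$.
\end{proof}

For small $\delta$, results of this kind are in \cite{L-new,EB}. In $\R^n$, the boundary defined by upper density $1/2$ was studied by Chleb\'ik \cite{Chl}.

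\section{Fine differentiability}\label{sec:fine}

By Cheeger's theorem \cite{Che}, almost all of $X$ is covered by countably many charts $(X_\alpha,\xi^\alpha)$, with $\xi^\alpha\colon X\to\R^{N_\alpha}$ Lipschitz, in which every Lipschitz function $f$ has a differential $d^\alpha f$ a.e. As in \cite[Definition 4.1]{LL}, a function $w$ with $w(x)\in\R$ has \emph{$1$-fine differential} $v$ at $x\in X_\alpha$ if for every $\eps>0$ we have
\[
|w(y)-w(x)-\langle v,\xi^\alpha(y)-\xi^\alpha(x)\rangle|\le\eps d(x,y)
\]
for all $y$ in some $1$-finely open set containing $x$. Since thin sets have density zero, $v$ is then also an approximate differential, and the latter is unique a.e.; see \cite[Section 4]{LL}.

In \cite{LL}, the capacities of the bad parts of dyadic annuli are summed by using geometric decay of $\mu(B(x,r))/r$. We show instead that their relative capacities are summable at a.e.\ point. Then the following much weaker property, which always holds, is enough.

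\begin{lemma}\label{lem:growth}
For a.e.\ $x\in X$ there are $C_x,R_x>0$ such that
\[
\frac{\mu(B(x,r))}{r}\le C_x\frac{\mu(B(x,R))}{R}\quad\text{whenever }0<r\le R<R_x.
\]
\end{lemma}

\begin{proof}
By Cheeger's theorem and Bate's theorem \cite[Theorem 6.6]{Bate}, almost all of $X$ is covered by countably many Borel sets $A$ of finite measure that have an Alberti representation. This means that $\mu|_A=\int\mu_\gamma\,d\mathbb P(\gamma)$, where $\mathbb P$ is a probability measure on bi-Lipschitz maps $\gamma$ from compact subsets of $\R$ into $X$, the measures $\mu_\gamma$ depend measurably on $\gamma$, and $\mu_\gamma$ is absolutely continuous with respect to length on the image of $\gamma$. Fix such an $A$. We may assume that every $\mu_\gamma$ is finite.

Let $G_j$ be the set of pairs $(\gamma,y)$ such that $s/j\le\mu_\gamma(B(y,s))\le js$ for all $0<s<1/j$. It is measurable, since rational $s$ suffice. By the Lebesgue differentiation theorem on $\R$, for $\mu_\gamma$-a.e.\ $y$ we have $(\gamma,y)\in\bigcup_jG_j$. Hence the measures
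\[
\mu_j(Y)\coloneqq\int\mu_\gamma(\{y\in Y\colon(\gamma,y)\in G_j\})\,d\mathbb P(\gamma)
\]
increase to $\mu|_A$. Differentiating them with respect to $\mu$, we find for a.e.\ $x\in A$ an index $j$ such that $\mu(B(x,r))\le2\mu_j(B(x,r))$ for all small $r$.

Let $r\le R<1/(2j)$ be small, and let $\Gamma$ be the set of those $\gamma$ for which the above integrand is positive when $Y=B(x,r)$. For $\gamma\in\Gamma$ there is $y\in B(x,r)$ with $(\gamma,y)\in G_j$. Thus $\mu_\gamma(B(x,r))\le2jr$ and $\mu_\gamma(B(x,2R))\ge R/j$. Consequently
\[
\frac{\mu(B(x,r))}{r}\le4j\,\mathbb P(\Gamma)\le4j^2\frac{\mu(B(x,2R))}{R}\le4j^2C_d\frac{\mu(B(x,R))}{R}.\qedhere
\]
\end{proof}

The next proof combines a Fubini argument of Marcinkiewicz type with the boxing argument of \cite{KKST08}. For Wiener-type conditions in Euclidean fine differentiability, see Mizuta \cite{Miz}.

\begin{lemma}\label{lem:thin}
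Let $0\le w\in\BV_{\loc}(X)$ and $\eps>0$. For a.e.\ $x\in\{w=0\}$, the set $T_x\coloneqq\{y\ne x\colon w^\vee(y)>\eps d(x,y)\}$ is $1$-thin at $x$.
\end{lemma}

\begin{proof}
It suffices to consider $x$ in a ball $B_0$ of radius $1$. Put $r_k\coloneqq2^{-k}$ for $k\ge1$. By the coarea formula we can choose $t_k\in(\eps r_{k+2},\eps r_{k+1})$ so that the sets $E_k\coloneqq\{w>t_k\}$ satisfy
\[
\sum_k\eps r_{k+2}P(E_k,3B_0)\le\|Dw\|(3B_0)<\infty.
\]
Define
\[
b_k(x)\coloneqq\frac{r_kP(E_k,B(x,2r_k))}{\mu(B(x,r_k))}.
\]
Fubini's theorem and doubling give $\int_{B_0}b_k\,d\mu\le Cr_kP(E_k,3B_0)$. Hence $\sum_kb_k(x)<\infty$ for a.e.\ $x\in B_0$. Fix such an $x$ that is also a density point of $\{w=0\}$ and satisfies Lemma \ref{lem:growth}. We claim that for large $k$,
\begin{equation}\label{eq:box}
\rcapa_1(\{w^\vee>t_k\}\cap B(x,r_k),B(x,2r_k))\le CP(E_k,B(x,2r_k)).
\end{equation}

Since $x$ is a density point, for large $k$ the set $E_k$ fills less than a fraction $\beta/2$ of $B(y,r_k/(20\lambda))$, for every $y\in B(x,r_k)$. If moreover $w^\vee(y)>t_k$, then $E_k$ has positive upper density at $y$. By Theorem \ref{thm:strong}(1), its lower density at $y$ is then at least $\beta$, except for an $\Ha$-null set of points $y$. For each remaining $y$, halve the radius repeatedly, and let $s_y\le r_k/(20\lambda)$ be the last radius before the fraction first reaches $\beta/2$. The fraction of $B(y,s_y)$ filled by $E_k$ lies between $\beta/(2C_d)$ and $\beta/2$. So \eqref{eq:PI} gives
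\[
\mu(B(y,s_y))/s_y\le CP(E_k,B(y,\lambda s_y)).
\]
Choose disjoint balls $B(y_i,\lambda s_{y_i})$ whose $5$-fold dilates cover these points $y$. Their $10$-fold dilates lie in $B(x,2r_k)$. Hence the capacity in \eqref{eq:box} is at most $C\sum_i\mu(B(y_i,s_{y_i}))/s_{y_i}$, and the claim follows.

If $y\in T_x$ and $r_{k+1}\le d(x,y)<r_k$, then $w^\vee(y)>t_k$. For large $j$, subadditivity, \eqref{eq:box} and Lemma \ref{lem:growth} therefore yield
\[
\rcapa_1(T_x\cap B(x,r_j),B(x,2r_j))\le C\sum_{k\ge j}b_k(x)\frac{\mu(B(x,r_k))}{r_k}
\le CC_x\frac{\mu(B(x,r_j))}{r_j}\sum_{k\ge j}b_k(x).
\]
The last sum tends to zero as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
Using Lipschitz cutoffs, we may assume that $u\in\BV(X)$. Let $F_n$ be the set of Lebesgue points $x$ of $u$ such that $\|Du\|(B(x,r))\le n\mu(B(x,r))$ for all $r>0$. By the weak type estimate for the maximal function, these sets cover almost all of $X$. By \eqref{eq:PI} and the usual telescoping argument, $u^*$ is Lipschitz on $F_n$. Fix $n$, extend $u^*|_{F_n}$ to a Lipschitz function $f$ on $X$, and put $w\coloneqq|u-f|\in\BV_{\loc}(X)$. Then $w=0$ a.e.\ in $F_n$. By \eqref{eq:starvee}, we have $|u^*-f|\le w^*\le w^\vee$ outside an $\Ha$-null set $N$.

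At a.e.\ $x\in F_n\cap X_\alpha$, the function $f$ is differentiable and the conclusion of Lemma \ref{lem:thin} holds for all rational $\eps>0$. For such $x$ and $\eps$, the set $A\coloneqq T_x\cup(N\setminus\{x\})$ is $1$-thin at $x$. By \eqref{eq:closure}, $X\setminus\overline A^1$ is a $1$-finely open set containing $x$, and in this set $|u^*(y)-f(y)|\le\eps d(x,y)$. Since $u^*(x)=f(x)$, it follows that $d^\alpha f(x)$ is the $1$-fine differential of $u^*$ at $x$. Hence it is also the approximate differential.
\end{proof}

\section{Quasicontinuity and Sobolev regularity}\label{sec:quasi}

When $\nu=\mu$, the lower approximate Lipschitz number does not depend on $M$ and reduces to
\[
\aplip^\delta_u(x)\coloneqq\liminf_{r\to0}\frac{\omega_\delta(u,B(x,r))}{2r}.
\]
It is at most $\lip_u(x)$, and also at most the capacitary number $\Lip^0_u(x)$ of \cite{LL}. So the following result answers Z\"urcher's question under our standing assumptions, and it contains the sufficiency part of \cite[Proposition 5.1]{LL}.

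\begin{proposition}\label{prop:Zu}
Let $1\le p<\infty$ and $0<\delta<\delta_*(1/2)$. Suppose that $u\colon\Om\to[-\infty,\infty]$ satisfies:
\begin{enumerate}
\item $u$ is $p$-quasicontinuous;
\item $\aplip^\delta_u<\infty$ outside a set $S$ of $\sigma$-finite $\Ha$-measure;
\item $\aplip^\delta_u\le h$ a.e., for some $0\le h\in L^p(\Om)$.
\end{enumerate}
Then $u\in N^{1,p}_{\loc}(\Om)$, and $u$ has a $p$-weak upper gradient that is at most $Ch$ a.e.
\end{proposition}

\begin{proof}
The function $u$ is also $1$-quasicontinuous, see \cite[Subsection 2.3]{LL}. In particular, it is measurable and a.e.\ finite. Choose open sets $G_n$ with $\capa_1(G_n)\to0$ such that $u|_{\Om\setminus G_n}$ is finite and continuous. By \eqref{eq:closure}, the set $\bigcap_n\overline{G_n}^1$ has zero capacity, so it is $\Ha$-null. For any other $x\in\Om$, some $G_n$ omits $x$ and has density zero at $x$, and thus $u^\wedge(x)=u^\vee(x)$. Hence $J_u=0$ $\Ha$-a.e.

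We may assume that $S$ is Borel. After changing $h$ on a $\mu$-null set, we have $\aplip^\delta_u\le h<\infty$ everywhere in $\Om\setminus S$. Theorem \ref{thm:lower}, with $\nu=\mu$ and $M=1/2$, gives $u\in\BV_{\loc}(\Om)$ and $\|Du\|\le Ch\mu$. Let $v\in N^{1,p}_{\loc}(\Om)$ be the representative from Lemma \ref{lem:Newt}. Both $u$ and $v$ are $p$-quasicontinuous and they agree a.e., so they agree outside a set of zero $p$-capacity; see \cite[Theorem 5.29 and Proposition 5.23]{BB}. They therefore have the same $p$-weak upper gradients.
\end{proof}

\end{document}
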